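\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{times}
\usepackage[margin=1in]{geometry}

\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Qs}{\mathcal{Q}}
\newcommand{\Lap}{\mathrm{Lap}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\bf Simple Private Data Release for Sparse Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blum and Roth showed that linear queries supported on at most $m$ universe elements can be answered privately and efficiently, with error independent of the size of the universe. We give short proofs of their interactive and non-interactive theorems. In the interactive setting, we pad the database with a fixed mass on every universe element and run multiplicative weights without normalizing. The number of updates then follows from two scalar inequalities for the logarithm, on a finite or infinite universe, and each query takes $O(m)$ operations. In the non-interactive setting, we take the median of the answers given by a few noisy hash tables, and the analysis needs only Chebyshev's inequality and union bounds. Both guarantees are slightly stronger than the original ones.
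\end{abstract}

\section{Introduction}
Consider a curator who holds $n$ records from a universe $\X$ and must answer many statistical queries about them under differential privacy. The standard general solution, private multiplicative weights \cite{HR10}, keeps a probability distribution over $\X$. It pays for the universe twice: its running time is linear in $|\X|$, and its error grows with $\log|\X|$. If records are strings of unbounded length, it does not even have a uniform distribution to start from.

Blum and Roth \cite{BR11} showed that both costs can be avoided for \emph{$m$-sparse} queries, each of which vanishes outside its own set of at most $m$ elements. In this paper we give a simpler explanation of why. The reason to normalize a weight vector is to limit the total weight that a query sees. A sparse query limits this by itself: if every element carries mass $1/m$, the query sees mass at most $1$, however large the universe is. So we can dispense with probability distributions altogether.

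\subsection{Results}
We prove both of the theorems of \cite{BR11}. The first concerns a curator who answers queries as they arrive.

\begin{theorem}[Informal; see Theorem \ref{thm:interactive}]
On any universe, $k$ adaptively chosen $m$-sparse queries can be answered with $(\epsilon,\delta)$-differential privacy, using $O(m)$ operations per query, so that with probability $1-\beta$ every answer has error at most
\[
\alpha=O\left(\frac{(\log m)^{1/4}\,(\log\frac1\delta)^{1/4}\,(\log\frac k\beta)^{1/2}}{(\epsilon n)^{1/2}}\right).
\]
\end{theorem}

The bound stated in \cite{BR11} has $(\log\frac1\delta)^{1/2}$ in place of $(\log\frac1\delta)^{1/4}$, with time $\tilde O(m/\alpha^2)$ per query. The second theorem concerns a curator who publishes one data structure.

\begin{theorem}[Informal; see Theorem \ref{thm:noninteractive}]
For any class of $k$ queries that are $m$-sparse, there is an $(\epsilon,0)$-differentially private data structure, built and evaluated in time $\mathrm{poly}(n,m,\log|\X|)$, that with probability $1-\beta$ answers every query in the class with error at most
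\[
\alpha=O\left(\frac{\sqrt m\,\log\frac k\beta}{\epsilon n}\right).
\]
\end{theorem}

The bound in \cite{BR11} requires $\delta>0$, and is larger by $\sqrt{\log(1/\delta)}$ and a factor logarithmic in $m+n$. In asymptotic statements we take $m,k\ge2$ and $\delta\le1/2$, so that no logarithm degenerates. The formal theorems have explicit constants and do not need this convention. Their proofs quote one result about privacy, the composition theorem of \cite{DRV10}.

\subsection{Techniques}
The interactive mechanism of \cite{BR11} runs normalized multiplicative weights on a surrogate universe of $s$ slots, which are assigned to real elements as updates occur. The number of updates depends on $s$, while $s$ must be large enough for all of the updates, so $s$ is defined by an implicit inequality and the slots must be shown never to run out. The potential function is defined from the final assignment of slots. It can be negative, and is bounded below with the log-sum inequality.

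We need none of these steps. Imagine adding mass $1/m$ to every element of the normalized database. This changes the answer to each query by a known amount, so learning the padded database is as good as learning the real one. Our first hypothesis is the padding alone. It is already exactly right outside the database, so its unnormalized relative entropy from the target is a finite sum, which is at most $\ln(m+1)$. Each query sees padded mass at most $2$, so the usual calculation shows that each update makes progress. That is the whole argument. It also gives exactly $\ln(m+1)$, where the surrogate universe gives $\log s=\Theta(\log(m/\alpha))$, which is $O(\log m)$ only when $\alpha\ge m^{-O(1)}$.

The non-interactive mechanism of \cite{BR11} is a random projection. Its analysis uses a Johnson--Lindenstrauss lemma with limited independence, a high-moment bound for the projected queries, a tail bound for sums of Laplace variables, and privacy composition. We observe instead that a query and the database together involve at most $m+n$ elements. A hash table of quadratic size usually separates all of them, and then it answers the query exactly as a noisy histogram would. A median over independent tables makes the failure probability small.

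\subsection{Related Work}
Differential privacy and the Laplace mechanism come from \cite{DMNS06}. Roth and Roughgarden \cite{RR10} and Hardt and Rothblum \cite{HR10} answer queries from a public hypothesis and spend privacy only when it is wrong, which is detected with the sparse vector technique \cite{DNRRV09,DR14}. Gupta, Roth, and Ullman \cite{GRU12} turned this into a generic reduction from \emph{iterative database constructions} (IDCs). Blum and Roth quote that reduction, and build their IDC with Blum's technique for infinite attribute spaces \cite{Blu90}. We use the same standard reduction, and include its proof only for completeness.

The closest alternative to our proof goes through mirror descent, which Jain and Thakurta \cite{JT12} brought into the IDC framework. Kwon and Perchet \cite[Theorem 2.2]{KP15} show that mirror descent with an $\ell_p$ regularizer has regret $O(\sqrt{T\log m})$ over $T$ rounds of $m$-sparse gains. Their proof also applies to signed vectors, and on a finite universe it yields an update bound of the same order as our Theorem \ref{thm:idc}. So we do not claim that order as new. That route uses the general regret theorem for mirror descent, the strong convexity of $\|\cdot\|_p^2$ for $p=1+\Theta(1/\log m)$, and an optimization over the simplex to compute each hypothesis. Ours uses $y-y^2\le\ln(1+y)\le y$.

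The ingredients of our update rule are known. Unnormalized multiplicative updates, and their analysis by unnormalized relative entropy, go back to Winnow \cite{Lit88} and to Kivinen and Warmuth \cite{KW97}. Shifting every coordinate by the reciprocal of the sparsity is how online covering algorithms obtain competitive ratios logarithmic in the row sparsity \cite{BN09}; see \cite{BCN14} for the corresponding shifted entropy. Our contribution is to use this shift for private query release, where we are not aware of it having been applied.

Our non-interactive data structure is the table of the Count-Min sketch \cite{CM05} with Laplace noise added, as in \cite{MMNW11,MDD16}. Taking a median across rows is the estimator of CountSketch \cite{CCF02}, and is standard for inner products as well (see \cite{LPT21}). Pagh and Thorup \cite{PT22} give a sharp analysis of private CountSketch for single coordinates, using fully random hash functions. Here we claim only the observation that these standard parts suffice for the theorem of \cite{BR11}.

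\section{Preliminaries}
A database $\D$ is a multiset of at most $n$ elements of $\X$, where $n$ is public, and $\D[x]$ is the multiplicity of $x$. For a function $g:\X\to\mathbb{R}$ we write
\[
g(\D)=\frac1n\sum_x g(x)\D[x].
\]

\begin{definition}[Sparsity]
A \emph{linear query} is a function $Q:\X\to[0,1]$. A function on $\X$ is \emph{$m$-sparse} if its support has at most $m$ elements.
\end{definition}

We work in the computational model of \cite{BR11}, in which the support of a query can be enumerated. Running times exclude the cost of this enumeration, and count arithmetic operations, Laplace samples, and dictionary operations. With a trie, a dictionary operation takes time linear in the length of the name of the element involved. Throughout, $m,k\ge1$ are integers and $0<\epsilon,\delta,\beta<1$.

\subsection{Utility}
\begin{definition}[Accuracy]
An interactive mechanism is \emph{$(\alpha,\beta)$-accurate} for $k$ queries if, for every database $\D$ and every analyst who chooses $Q_1,\dots,Q_k$ adaptively, with probability at least $1-\beta$ each answer $a_i$ satisfies $|a_i-Q_i(\D)|\le\alpha$. A non-interactive mechanism is \emph{$(\alpha,\beta)$-accurate} for a class $\Qs$ if, for every $\D$, with probability at least $1-\beta$ its output answers every $Q\in\Qs$ to within $\alpha$ of $Q(\D)$.
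\end{definition}

When $\alpha\ge1$ it suffices to answer $0$ always, so in our proofs we assume $\alpha<1$.

\subsection{Differential Privacy}
Two databases are \emph{neighbors} if one is obtained from the other by adding, removing, or replacing a record. This changes the value of a linear query by at most $1/n$.

\begin{definition}[Differential Privacy \cite{DMNS06}]
A mechanism $M$ is \emph{$(\epsilon,\delta)$-differentially private} if $\Pr[M(\D)\in S]\le e^\epsilon\Pr[M(\D')\in S]+\delta$ for all neighbors $\D,\D'$ and all events $S$. For an interactive mechanism, this must hold for its transcript with every analyst.
\end{definition}

The distribution $\Lap(b)$ has density $e^{-|y|/b}/2b$ and variance $2b^2$, and exceeds $t$ in absolute value with probability $e^{-t/b}$. A vector $Z$ of independent $\Lap(b)$ variables has density proportional to $e^{-\|y\|_1/b}$. Hence for every event $S$ and fixed vector $z$,
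\begin{equation}\label{eq:shift}
\Pr[Z\in S]\le e^{\|z\|_1/b}\,\Pr[Z\in S+z].
\end{equation}

\begin{theorem}[Composition \cite{DRV10}; see {\cite[Theorem 3.20]{DR14}}]\label{thm:compose}
The adaptive composition of $T$ mechanisms, each $(\epsilon_0,0)$-differentially private, is $(\epsilon_1,\delta)$-differentially private for $\epsilon_1=\sqrt{2T\ln(1/\delta)}\,\epsilon_0+T\epsilon_0(e^{\epsilon_0}-1)$.
\end{theorem}

We use this with $\epsilon_0=\epsilon/\sqrt{8T\ln(4/\delta)}$. Then $e^{\epsilon_0}-1\le2\epsilon_0$, so both terms are at most $\epsilon/2$, and $\epsilon_1\le\epsilon$.

\section{A Simple IDC Algorithm For Sparse Queries}
We first describe the hypothesis and bound how many times it can need correcting. We then make the corrections private.

\begin{definition}[Padded Weights Data Structure]
The data structure holds a weight $w[x]>0$ for each $x\in\X$. Initially every weight is $1$, and only weights that have been changed are stored. An $m$-sparse function $g:\X\to[-1,1]$ is evaluated on it as
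\[
g(w)=\frac1m\sum_x g(x)\,(w[x]-1).
\]
To \emph{update by $g$} with step size $\eta<1$, replace each $w[x]$ by $(1+\eta g(x))\,w[x]$.
\end{definition}

Both operations touch only the support of $g$.

\begin{theorem}\label{thm:idc}
Fix a database $\D$ and $0<\gamma\le1$, and let $\eta=\gamma/4$. Starting from the initial weights, suppose that every update is by an $m$-sparse function $g:\X\to[-1,1]$ for which the current weights satisfy $g(\D)-g(w)\ge\gamma$. Then there are at most $8\ln(m+1)/\gamma^2$ updates.
\end{theorem}

\begin{proof}
Let $v[x]=1+m\D[x]/n$. This is the padded database, scaled by $m$. It satisfies $1\le v[x]\le m+1$ and $\sum_x(v[x]-1)\le m$. Define
\[
\Psi(w)=\sum_x\left(v[x]\ln\frac{v[x]}{w[x]}-v[x]+w[x]\right).
\]
The sum is finite, because $v[x]=w[x]=1$ for all but finitely many $x$. Every term is non-negative, because $\ln(w[x]/v[x])\le w[x]/v[x]-1$. For the initial weights, the inequality $\ln v[x]\le v[x]-1$ gives
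\[
\Psi=\sum_x\big(v[x]\ln v[x]-(v[x]-1)\big)\le\sum_x(v[x]-1)\ln v[x]\le m\ln(m+1).
\]

Now let an update by $g$ take $w$ to $w'$. Since $\ln(1+y)\ge y-y^2$ for $|y|\le1/2$,
\begin{align*}
\Psi(w)-\Psi(w')&=\sum_x\big(v[x]\ln(1+\eta g(x))-\eta g(x)w[x]\big)\\
&\ge\eta\sum_x g(x)(v[x]-w[x])-\eta^2\sum_x g(x)^2v[x].
\end{align*}
On the last line, the first sum equals $m(g(\D)-g(w))\ge m\gamma$. The second is at most $\sum_xg(x)^2+\sum_x(v[x]-1)\le2m$, by sparsity. So each update lowers $\Psi$ by at least $\eta m\gamma-2\eta^2m=m\gamma^2/8$, and the bound follows.
\end{proof}

Theorem \ref{thm:idc} replaces the entire construction and analysis of the IDC in \cite{BR11}. A reader who is content to quote the reduction of \cite{GRU12}, as Blum and Roth do, already has their interactive theorem. Algorithm \ref{alg:pmw} spells the reduction out.

\begin{algorithm}[ht]
\caption{PaddedWeights answers a stream of at most $k$ queries that are $m$-sparse, and stops when the stream ends. All noise variables are independent.}
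\label{alg:pmw}
\textbf{PaddedWeights}($\D,\epsilon,\delta,m,\alpha$)
\begin{algorithmic}
\STATE \textbf{Let} $T\leftarrow\lfloor32\ln(m+1)/\alpha^2\rfloor+1$, \ $b\leftarrow4\sqrt{8T\ln(4/\delta)}/(\epsilon n)$, \ $\eta\leftarrow\alpha/8$, \ $w\leftarrow$ initial weights.
\FOR{epoch $t=1$ to $T$}
  \STATE \textbf{Draw} $\rho\sim\Lap(b)$.
  \LOOP
    \STATE \textbf{Receive} the next query $Q$, and \textbf{draw} $\nu\sim\Lap(b)$.
    \IF{$|Q(\D)-Q(w)|+\nu\le3\alpha/4+\rho$}
      \STATE \textbf{Answer} $Q(w)$.
    \ELSE
      \STATE \textbf{Draw} $\xi\sim\Lap(b)$, and \textbf{answer} $a=Q(\D)+\xi$.
      \STATE \textbf{Update} $w$ by $Q$ if $a>Q(w)$, and by $-Q$ otherwise. \textbf{End} the epoch.
    \ENDIF
  \ENDLOOP
\ENDFOR
\STATE \textbf{Answer} $0$ to all remaining queries.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:private}
PaddedWeights is $(\epsilon,\delta)$-differentially private.
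\end{lemma}

\begin{proof}
We may fix the analyst's coins and reveal where each epoch ends. Given the earlier epochs, the weights $w$ are determined. So is the sequence $Q_1,Q_2,\dots$ that the analyst would ask if each query were answered from $w$. The outcome of the current epoch is therefore either a pair $(i,a)$, giving the first query to fail the test and its answer, or the symbol $\bot$ if no query fails.

Let $\D,\D'$ be neighbors, and let $\nu_j$ be the test noise for $Q_j$. Each $|Q_j(\D)-Q_j(w)|$ changes by at most $1/n$ when $\D$ is replaced by $\D'$. For a fixed $i$, consider the shift
\[
\rho\mapsto\rho+\tfrac1n,\qquad\nu_i\mapsto\nu_i+\tfrac2n,\qquad\xi\mapsto\xi+Q_i(\D)-Q_i(\D').
\]
If the noise produces $(i,a)$ on $\D$, then the shifted noise produces $(i,a)$ on $\D'$: the earlier tests still pass, test $i$ still fails, and the answer is the same. For the outcome $\bot$, shift $\rho$ alone. These shifts have $\ell_1$ norm at most $4/n$. By \eqref{eq:shift}, each epoch is $(\epsilon_0,0)$-differentially private with $\epsilon_0=4/(nb)=\epsilon/\sqrt{8T\ln(4/\delta)}$. Now apply Theorem \ref{thm:compose}.
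\end{proof}

\begin{theorem}\label{thm:interactive}
On any universe $\X$, there is an $(\epsilon,\delta)$-differentially private interactive mechanism that is $(\alpha,\beta)$-accurate for $k$ adaptively chosen $m$-sparse linear queries, with
\[
\alpha=23\,\big(\ln(m+1)\ln(4/\delta)\big)^{1/4}\left(\frac{\ln(3k/\beta)}{\epsilon n}\right)^{1/2}.
\]
It uses $O(n)$ operations to read the database, and then $O(m)$ operations per query.
\end{theorem}

\begin{proof}
Run PaddedWeights with this $\alpha$. Privacy is Lemma \ref{lem:private}, and storing $\D$ and $w$ in dictionaries gives the running time.

Since $\alpha<1$, we have $T\le34\ln(m+1)/\alpha^2$, and so $b\le66\sqrt{\ln(m+1)\ln(4/\delta)}/(\alpha\epsilon n)$. As $8\cdot66<23^2$, this gives $\alpha/(8b)\ge\ln(3k/\beta)$. At most $3k$ noise variables are used, so with probability at least $1-\beta$ all of them have magnitude at most $\alpha/8$. Assume that they do.

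If $Q$ passes the test, its answer has error $|Q(\D)-Q(w)|\le\alpha$. If $Q$ fails, its answer $a$ has error at most $\alpha/8$, and $|Q(\D)-Q(w)|>\alpha/2$. Then $a-Q(w)$ has the same sign as $Q(\D)-Q(w)$, so the function $g=\pm Q$ used in the update satisfies $g(\D)-g(w)>\alpha/2$. Theorem \ref{thm:idc} with $\gamma=\alpha/2$ shows that there are fewer than $T$ updates. The last line of the algorithm is therefore never reached, and every answer is accurate.
\end{proof}

\subsection{Applications to Conjunctions}
We recover the application given in \cite{BR11}. For $\X=\{0,1\}^d$ and $1\le j\le d$, let $C_{d-j}$ consist of the queries $x\mapsto\prod_{i\in S}x_i$ with $|S|=d-j$. There are at most $d^j$ of them, and each is $2^j$-sparse. Asking all of them in Theorem \ref{thm:interactive} gives the following.

\begin{corollary}
The answers to $C_{d-j}$ can be released with $(\epsilon,\delta)$-differential privacy and $(\alpha,\beta)$-accuracy in $O(n+(2d)^j)$ operations, provided that, for an absolute constant $c$,
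\[
n\ge c\cdot\frac{\sqrt{j\ln(4/\delta)}\,\big(j\ln d+\ln(3/\beta)\big)}{\epsilon\alpha^2}.
\]
\end{corollary}

\section{A Non-Interactive Mechanism via Hashing}
In this section $\X\subseteq\{0,1\}^d$, with $d=\lceil\log_2|\X|\rceil$. We hash with a uniformly random linear map $h:\mathbb{F}_2^d\to\mathbb{F}_2^\ell$. It takes $d\ell$ bits to describe. Two distinct elements $x,y$ collide with probability $2^{-\ell}$, because $h(x-y)$ is uniform.

\begin{algorithm}[ht]
\caption{NoisyTables publishes $R$ independent hashed histograms of the database.}
\textbf{NoisyTables}($\D,\epsilon,\beta,m,k$)
\begin{algorithmic}
\STATE \textbf{Let} $R\leftarrow\lceil\log_2(k/\beta)\rceil$, \ $b\leftarrow2R/\epsilon$, \ $\ell\leftarrow\lceil\log_2(16(m+n)^2)\rceil$.
\FOR{$r=1$ to $R$}
  \STATE \textbf{Draw} a uniformly random linear map $h_r:\mathbb{F}_2^d\to\mathbb{F}_2^\ell$.
  \STATE \textbf{Let} $u_r[i]\leftarrow\nu_r[i]+\sum_{x:h_r(x)=i}\D[x]$ for each $i\in\mathbb{F}_2^\ell$, with independent $\nu_r[i]\sim\Lap(b)$.
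\ENDFOR
\STATE \textbf{Output} $(h_r,u_r)_{r=1}^R$.
\end{algorithmic}
\textbf{Eval}($Q$): return a median of the $R$ estimates $a_r=\frac1n\sum_xQ(x)\,u_r[h_r(x)]$.
\end{algorithm}

\begin{theorem}\label{thm:noninteractive}
There is an $(\epsilon,0)$-differentially private non-interactive mechanism that is $(\alpha,\beta)$-accurate for every class $\Qs$ of at most $k$ linear queries that are $m$-sparse, with
\[
\alpha=\frac{16\sqrt m\,\lceil\log_2(k/\beta)\rceil}{\epsilon n}.
\]
The mechanism, and the evaluation of a query on its output, take time $\mathrm{poly}(n,m,\log|\X|)$.
\end{theorem}

\begin{proof}
Run NoisyTables. The hash functions do not depend on $\D$. Once they are fixed, passing to a neighboring database changes the vector of all counts by at most $2R$ in $\ell_1$ norm, so \eqref{eq:shift} gives privacy. Since $\alpha<1$ we have $R<n$, and each table has $O((m+n)^2)$ cells. This gives the running time.

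Fix $Q\in\Qs$ and a table $r$. The supports of $Q$ and $\D$ together have at most $m+n$ elements, so $h_r$ is injective on their union except with probability $2^{-\ell}(m+n)^2/2\le1/32$. Condition on any such injective $h_r$. Then
\[
a_r-Q(\D)=\frac1n\sum_xQ(x)\,\nu_r[h_r(x)]
\]
is a sum of at most $m$ independent terms of mean zero, with total variance at most $2b^2m/n^2=\alpha^2/32$. By Chebyshev's inequality, it exceeds $\alpha$ in magnitude with probability at most $1/32$. So each $a_r$ has error greater than $\alpha$ with probability at most $1/16$, independently over $r$.

If the median has error greater than $\alpha$, then so do at least $R/2$ of the estimates. By a union bound over sets of tables, this has probability at most $2^R\,16^{-R/2}=2^{-R}\le\beta/k$. A union bound over $\Qs$ finishes the proof.
\end{proof}

\subsection{Applications to Conjunctions}
Taking $m=n$ and $k=d^j$ in Theorem \ref{thm:noninteractive} gives the second application in \cite{BR11}, now with $\delta=0$.

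\begin{corollary}
Let $j=\lfloor\log_2n\rfloor$, and suppose that $1\le j\le d$. There is an $(\epsilon,0)$-differentially private non-interactive mechanism, running in time $\mathrm{poly}(n,d)$, that is $(\alpha,\beta)$-accurate for $C_{d-j}$ with
\[
\alpha=O\left(\frac{\log n\log d+\log(2/\beta)}{\epsilon\sqrt n}\right).
\]
\end{corollary}

\section{Conclusions and Open Problems}
Private release of sparse queries needs neither a surrogate universe nor a Johnson--Lindenstrauss lemma. In fact, the proof of Theorem \ref{thm:idc} uses sparsity only through $\sum_xg(x)^2\le m$. The interactive accuracy bound therefore holds for all finitely supported linear queries of Euclidean norm at most $\sqrt m$, with time per query linear in the size of the support. Our arguments leave untouched the gap between the two settings, whose errors grow as $(\log m)^{1/4}$ and as $\sqrt m$. How far can the second dependence be lowered by a non-interactive mechanism that runs in time $\mathrm{poly}(n,m,\log|\X|)$?

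\end{document}
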